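\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{figure}{section}
\numberwithin{equation}{section}

\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\Hh{\mathbb H}
\newcommand\PSL{\mathrm{PSL}_2(\Z)}
\newcommand\im{\operatorname{Im}}

\begin{document}
\title[Caps and the number of nets]{Caps and the number of nets of a polyhedron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How many pieces are needed to lay a closed polyhedral surface flat without overlap, if the cuts may go anywhere? For a surface of fixed genus with $n$ cone points, $O(n)$ triangles suffice. We show that this order is sharp in every genus. Our examples embed as polyhedra in $\R^3$. They can be chosen to have a single point of negative curvature or, in genus zero, uniformly bounded cone angles. The proof studies the cap of a family of planar shapes, as seen from the points of negative curvature.
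\end{abstract}

\maketitle

\section{Introduction}

A {\bf polyhedral surface} is a closed, connected, oriented surface $S$ glued from finitely many Euclidean triangles. Its {\bf cone points} are the points of total angle different from $2\pi$. A {\bf cutting} is a finite graph embedded in $S$ that contains the cone points; its edges may be any simple arcs. The components of its complement are the {\bf pieces}. A piece is {\bf planar} if it has an injective local isometry into $\C$. Thus a planar piece may touch itself along its boundary, and it need not be simply connected. We study
$$\nu(S)=\text{the least number of pieces in a cutting with all pieces planar}.$$

The star and source unfoldings show that $\nu=1$ for convex polyhedra \cite{AO,SS}. The same holds for orthogonal polyhedra of genus zero \cite{DFO}. Bern, Demaine, Eppstein, Kuo, Mantler and Snoeyink found a surface with boundary that cannot be unfolded in one piece, and asked whether a closed one exists \cite{BDE}. This is the {\em general unfolding problem} of \cite[Chapter 22]{DO}, listed as open in \cite{OR,DOupdate}. The same chapter poses the {\em fewest nets problem}, on the number of pieces needed when a convex polyhedron is cut along edges. Our subject is that quantitative question for arbitrary polyhedra and arbitrary cuts, where we know of no published lower bound beyond $\nu\geq1$.

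\bigskip\noindent
{\bf The number of pieces.}
A surface of genus $g$ with $n\geq 1$ cone points has a geodesic triangulation with these points as its vertices \cite{BS}. Hence
$$\nu(S)\leq 2n+4g-4.$$
For each fixed genus, no method of cutting improves on this by more than a constant factor.

\begin{theorem}\label{t:pieces}
\begin{enumerate}
\item For every $g\geq0$ and $K\geq3$ there is a polyhedral surface $S_{K,g}$ of genus $g$ with $n=12K+1$ cone points, only one of them of negative curvature, such that
$$\nu(S_{K,g})>\frac{n}{2100}-g.$$
\item There are polyhedral spheres with arbitrarily many cone points $n$, all of angle at most $3512\pi$, such that $\nu>n/4200$.
\end{enumerate}
\end{theorem}

\noindent
So the largest value of $\nu$ among surfaces of genus $g$ with at most $n$ cone points is $\Theta(n)$ as $n\to\infty$. In particular, the general unfolding problem has a negative answer in every genus, and it remains negative if any fixed number of pieces is allowed. We have not optimized the constants. For one piece the proof gives an explicit example: the sphere $S_{6,0}$, made of $142$ equilateral triangles, has $\nu\geq2$.

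\bigskip\noindent
{\bf Shapes and their caps.}
We borrow the language of shapes and caps from DeMarco and Lindsey \cite{DL}. They place a planar shape in a metrized sphere so that the curvature lies on its boundary, and they study the complement, called the {\em cap}. For their harmonic cap, the seam is parametrized by conformal angle about a point of the cap, and this angle controls how the developed cap turns and whether it overlaps.

We use a similar picture as an obstruction. From a cutting we extract planar shapes whose boundaries carry the positive curvature. The negative curvature is left in the cap, and we measure the seam by a conformal angle about the points that carry it. Planarity of the shapes limits the angle that each arc of the seam can subtend.

Let $S$ be glued from unit equilateral triangles. In \S\ref{ss:blocks} we define a {\bf block}, a disk made of $23$ triangles that contains $12$ {\bf tips}, which are cone points of angle $\pi/3$. Fix some blocks in $S$ with disjoint interiors. All vertices of the triangulation other than their tips are called {\bf base vertices}. A {\bf planar shape} in $S$ is a closed topological disk that contains no base vertex, contains at least three tips, all on its boundary, and develops injectively into $\C$ once these tips are removed.

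\begin{theorem}\label{t:shapes}
Let $S$ be a surface of genus $g$ glued from equilateral triangles, with $K\geq1$ blocks and $M$ base vertices. Suppose that $a$ disjoint planar shapes contain all but $b$ of the tips. Then
$$K<87(a+b)+81M+162(g-1).$$
\end{theorem}

\noindent
The shapes are not required to cover any of the area. On $S_{K,0}$, for example, a single planar shape misses more than $(K-6)/87$ tips, however thin and winding it is.

\bigskip\noindent
{\bf Realization in space.}
Burago and Zalgaller proved that every compact orientable surface with a polyhedral metric has a piecewise-linear isometric embedding in $\R^3$ \cite[Theorem 1.7]{BZ}. Since $\nu$ depends only on the metric, the surfaces of Theorem \ref{t:pieces} are embedded polyhedra with triangular faces. The embedding introduces further vertices, of angle $2\pi$, and we do not control their number. Our proof also uses that the triangles are exactly equilateral. Two questions therefore remain.

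\begin{problem}
Are there polyhedra in $\R^3$ with $F$ triangular faces and $\nu\geq cF$, for a fixed $c>0$ and arbitrarily large $F$?
\end{problem}

\begin{problem}
Is there a triangulated sphere for which $\nu>1$ persists under all small changes of the edge lengths?
\end{problem}

\bigskip\noindent
{\bf Other comments and credits.}
We take from \cite{DL} the language of shapes and caps, but none of its theorems. The closest earlier work on unfolding is \cite{BDE}, where the conflict between negative curvature and the supply of leaves in a cut tree already appears. Developing an equilateral triangulation onto the triangular lattice is a device used by Thurston \cite{Th}, and the Farey model of a punctured triangulated surface is standard; see, e.g., \cite{LY}. Lemma \ref{l:spokes} is a version of the usual argument that shortest paths from a common source do not cross. The form of $S_{K,0}$ was suggested by meromorphic differentials with one zero and many simple poles, as studied by Gendron and Tahar \cite{GT}.

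\bigskip
\section{Ears, fans, and examples}\label{s:examples}

In this section we construct the surfaces and reduce Theorem \ref{t:pieces} to Theorem \ref{t:shapes}. The latter is proved in Sections \ref{s:cap} and \ref{s:count}. All triangles are equilateral with side $1$, and two sides of one triangle may be glued together. The {\bf degree} of a vertex is the number of triangle corners at it.

\subsection{Blocks}\label{ss:blocks}
An {\bf ear} is a triangle with two sides glued to each other, closing up their common vertex. That vertex is the tip, the glued edge is the {\bf leg}, and the third side is the {\bf base}. The base is a loop.

Take five triangles $T_i=OA_{i-1}A_i$, $1\leq i\leq5$, glued along the edges $e_i=OA_i$. For $i\leq5$, attach an ear by its base to $A_{i-1}A_i$, and call it the $i$-th ear. Attach a sixth ear to $e_5$. The result is a {\bf fan}, and its only free edge is $e_0$; see Figure \ref{f:fan}.

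\begin{figure}[h]
\begin{tikzpicture}[scale=1.4]
\foreach \i in {1,...,5}{
 \draw[fill=gray!20] ({216-36*\i}:1.5) -- ({198-36*\i}:2.2) -- ({180-36*\i}:1.5) -- cycle;
 \draw (0,0) -- ({180-36*\i}:1.5);
 \node at ({198-36*\i}:1.05) {$T_{\i}$};}
\draw[fill=gray!20] (0,0) -- (0.75,-0.8) -- (1.5,0) -- cycle;
\draw[very thick] (0,0) -- (-1.5,0);
\node[below] at (-0.75,0) {$e_0$};
\node[below] at (-0.08,0) {$O$};
\node[below left] at (-1.5,0) {$A_0$};
\node[below right] at (1.5,0) {$A_5$};
\end{tikzpicture}
\caption{\small A fan, drawn schematically. In each shaded ear, the two outer sides are glued together.}
\label{f:fan}
\end{figure}

A block consists of a {\bf middle triangle} $OA_0A_0'$, a fan attached along $OA_0$, and the mirror image of a fan attached along $OA_0'$. Its boundary is the edge $A_0A_0'$. The ears identify all vertices of the block other than the $12$ tips to one point, at which the block has $57$ corners.

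\subsection{Two families}
\begin{example}\label{e:one}
Triangulate a $(K+4g)$-gon by diagonals and make its triangles equilateral. Glue $4g$ consecutive sides in the usual commutator pattern, and attach a block to each of the other $K$ sides. This is $S_{K,g}$. It has genus $g$ and consists of $24K+4g-2$ triangles. It has $12K$ tips and one base vertex, of degree $60K+12g-6$.
\end{example}

\begin{example}\label{e:bounded}
Start with a triangulated sphere with $M$ vertices, all of degree at most $6$, such as a subdivided tetrahedron. To insert a block at a vertex $w$, slit open an edge $ww'$ and glue two sides of a new triangle to the banks, with their common vertex at $w'$. The third side is a loop at $w$, and we attach a block to it. The surface is still a sphere. The degree of $w$ grows by $59$, and that of $w'$ by $1$.

Insert $162$ blocks at each of the original vertices, using edges to its original neighbors. Then $K=162M$, and there are $n=1945M$ cone points. All degrees are at most $6+162(59+6)=10536$, so all angles are at most $3512\pi$.
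\end{example}

\subsection{From pieces to shapes}
\begin{proof}[Proof of Theorem \ref{t:pieces}, assuming Theorem \ref{t:shapes}]
Consider a cutting of one of these surfaces into $k$ planar pieces. Near a tip the cutting is a finite star, so the tip is the end of an arc that otherwise lies in a single piece. Assign the tip to one such piece.

Suppose that a piece receives at least three tips. Join them by a tree that has these tips as its leaves and otherwise lies in the piece. Thickening the tree away from its leaves gives a planar shape. Shapes from different pieces are disjoint, and each remaining piece accounts for at most two tips. Thus Theorem \ref{t:shapes} applies with $a+b\leq2k$.

In Example \ref{e:one} we have $M=1$, so $174k>K+81-162g$. Hence $k>n/2088-g$. In Example \ref{e:bounded} we get $174k>81M$, and hence $k>n/4200$. Finally, if $S_{K,0}$ has a cutting with a single planar piece, then $a=1$ and $b=0$, so $K<6$.
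\end{proof}

\bigskip
\section{The cap in hyperbolic coordinates}\label{s:cap}

In this section we straighten the shapes, draw an arc through their cap to each tip, and estimate the angles between these arcs. We keep the notation of Theorem \ref{t:shapes}. Let $N=12K$, and let $X$ be $S$ with all $N+M$ vertices removed.

\subsection{The Farey model}
In the universal cover of $X$, the triangles are arranged in a trivalent tree. We identify the cover with the upper half-plane $\Hh$ and its Farey tessellation, using on each triangle a homeomorphism that respects its six symmetries. The group $\PSL$ then preserves both the hyperbolic metric and the lifted flat metric. It acts simply transitively on oriented edges, and it contains the deck group. We may change the identification by any element of $\PSL$.

Each {\bf cusp} $r\in\Q\cup\{\infty\}$ lies over a vertex of $S$. We write $[r,r']$ for the hyperbolic geodesic between two cusps. Two geodesics {\bf cross} if their ends are linked on the circle at infinity. In that case, any two arcs in $\Hh$ with the same respective ends must meet.

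Let $D:\Hh\to\C$ be a developing map of the flat metric. The translation $T(z)=z+1$ changes $D$ by a rotation of angle $\pm\pi/3$. Let $\Gamma_0$ be the normal subgroup of $\PSL$ generated by $T^6$. Then
$$D\circ\gamma=D\qquad\text{for all }\gamma\in\Gamma_0.$$

For cusps $r=p/q$ and $r'=p'/q'$ in lowest terms, with $\infty=1/0$, put
$$H_r(z)=\frac{\im z}{|qz-p|^2},\qquad \Delta(r,r')=|pq'-p'q|.$$
These quantities are unchanged when an element of $\PSL$ is applied to all their arguments. Taking $r=\infty$, one sees that for $r\neq r'$,
\begin{equation}\label{heights}
H_r(z)H_{r'}(z)\leq\Delta(r,r')^{-2}\leq1.
\end{equation}
The first inequality is an equality exactly when $z\in[r,r']$.

\subsection{Straightening the shapes}
A shape with its tips removed is simply connected, so it lifts homeomorphically to $\Hh$. A lift $\tilde P$ has one ideal vertex over each tip of the shape, and $D$ is injective on $\tilde P$. Call the closed ideal polygon with these vertices the {\bf polygon} of $\tilde P$. Its {\bf sides} have the same ends as the boundary arcs of $\tilde P$.

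The polygons of distinct lifts $\tilde P,\tilde P'$ are disjoint. Indeed, $\tilde P'$ lies in one component of $\Hh\setminus\tilde P$, so the polygons could meet only in a common side. Then $\tilde P$ and $\tilde P'$ would be lifts of the same shape. The deck transformation between them would fix both ends of that side, and so would be the identity.

The polygons therefore project to $a$ disjoint embedded polygons in $X$. Their complement in $X$ is the {\bf cap}. It is connected, since the closures of the polygons in $S$ are disjoint closed disks. The next lemma is our only use of planarity.

\begin{lemma}\label{l:planar}
Let $s,s'$ be sides of the same polygon in $\Hh$, possibly equal, and let $\gamma,\gamma'\in\Gamma_0$. Then $\gamma s$ and $\gamma's'$ do not cross. In particular, if both ends of a side are real, they differ by at most $6$.
\end{lemma}

\begin{proof}
If they cross, then the corresponding translates of boundary arcs of $\tilde P$ meet. So $\gamma z=\gamma'z'$ for some $z,z'\in\tilde P$. Then $D(z)=D(z')$, and hence $z=z'$. The element $\gamma^{-1}\gamma'$ fixes $z$ and preserves the locally injective map $D$, so it is the identity. But $s$ and $s'$ do not cross. For the last statement, a side of width greater than $6$ would cross its image under $T^6$.
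\end{proof}

\subsection{Spokes}
Call a geodesic $[r,t]$ {\bf admissible} if $r$ lies over a base vertex, $t$ lies over a tip, and $[r,t]$ meets no polygon. If some path from $r$ to $t$ avoids the polygons, then $[r,t]$ crosses no side and is admissible. Since the cap is connected, every tip is reached by an admissible geodesic. For each tip, choose one that minimizes $\Delta(r,t)$ among all those reaching that tip. Its projection to $X$ is the {\bf spoke} of the tip.

\begin{lemma}\label{l:spokes}
The spokes are simple and pairwise disjoint. If $\infty$ lies over a base vertex, then the half-plane $\{\im z>3\}$ meets no polygon, and it meets only those lifted spokes that end at $\infty$.
\end{lemma}

\begin{proof}
Let $z$ lie on a lifted spoke $[r,t]$. Let $r'\neq r$ be a cusp over a base vertex such that the ray from $z$ to $r'$ avoids the polygons. Then $[r',t]$ is admissible, and \eqref{heights} gives
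$$H_{r'}(z)H_t(z)<\Delta(r',t)^{-2}\leq\Delta(r,t)^{-2}=H_r(z)H_t(z).$$
The first inequality is strict because $z\notin[r',t]$. Thus
\begin{equation}\label{nearest}
H_{r'}(z)<H_r(z).
\end{equation}
If two distinct lifted spokes met at $z$, they would start at different cusps, and \eqref{nearest} would hold in both directions. This proves the first statement.

By Lemma \ref{l:planar}, the polygons lie in $\{\im z\leq3\}$. Suppose that a lifted spoke $[r,t]$ with $r\neq\infty$ contains a point $z$ with $\im z>3$. Then \eqref{nearest} applies with $r'=\infty$ and gives $H_r(z)>H_\infty(z)>3$. This contradicts \eqref{heights}.
\end{proof}

\subsection{Marks and gaps}
Let $v$ be a base vertex of degree $d$, and put a cusp over $v$ at $\infty$. Its stabilizer in the deck group is generated by $T^d$. We call $\R/d\Z$ the {\bf circle of $v$}. The integers correspond to the ends of edges at $v$, and the unit intervals between them to the corners of triangles. The map $z\mapsto e^{2\pi iz/d}$ takes $\Hh$ to a punctured disk centered at $v$, so length on the circle, divided by $d$, is harmonic measure in that disk relative to $v$. This is the conformal angle mentioned in the Introduction.

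Each spoke from $v$ lifts to a vertical line, whose foot is a {\bf mark} on the circle of $v$. There are $N$ marks in all. Since $S$ has $2(N+M)+4g-4$ triangles and each tip has degree $1$, the circles have total length
\begin{equation}\label{length}
\Lambda=5N+6M+12(g-1).
\end{equation}

A {\bf gap} is an open arc between consecutive marks. The spokes divide the cap into {\bf regions}, and each gap corresponds to an ideal corner of a region. The gap is {\bf ordinary} if this region is an ideal triangle bounded by two spokes and a side. In that case the two marks are the ends of a side, so by Lemma \ref{l:planar},
\begin{equation}\label{six}
\text{an ordinary gap has length at most }6.
\end{equation}
Let $n_*$ be the number of gaps that are not ordinary. Let $\Lambda_*$ be the total length of these gaps and of the circles that carry no mark.

\begin{lemma}\label{l:exceptional}
Put $E=a+b+M+2(g-1)$. Then $n_*\leq2E$ and $\Lambda_*\leq12\pi E$.
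\end{lemma}

\begin{proof}
For a region $Z$, let $\chi(Z)$ be its Euler characteristic, and let $c(Z)$ be its number of corners at base vertices. A base vertex without a spoke counts as a puncture of the region around it. Then $\sum c(Z)=N$. The surface $S$ is the disjoint union of $N+M$ vertices, $N$ spokes, $N-b$ sides, $a$ open polygons, and the regions. Computing its Euler characteristic gives
\begin{equation}\label{euler}
\sum_Z\bigl(c(Z)-\chi(Z)\bigr)=E.
\end{equation}

Follow the boundary of $Z$ from a corner at a base vertex. We travel along a spoke to a tip. If the tip is on no polygon, we turn one corner and return along the same spoke. Otherwise we turn a corner, follow one side, turn a second corner, and leave along a spoke. Every side is met in this way. So $c\geq1$, and $Z$ has at most $3c$ corners. By Gauss--Bonnet, its hyperbolic area is $\pi$ times the number of corners, minus $2\pi\chi$.

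If $c=\chi=1$, then $Z$ is an ideal triangle with an ordinary gap, as a disk with two corners would have area zero. For every other region, $c\leq2(c-\chi)$, and so
$$\operatorname{area}(Z)\leq\pi(3c-2\chi)\leq4\pi(c-\chi).$$
By \eqref{euler}, these other regions have at most $2E$ corners at base vertices and total area at most $4\pi E$.

The cusp neighborhoods $\{\im z>3\}/\langle T^d\rangle$ of the base vertices embed disjointly in $X$, by \eqref{heights}. By Lemma \ref{l:spokes}, the part above a gap lies in the region of that gap, and the part above an unmarked circle lies in a punctured region. The part above an arc of length $\lambda$ has area $\lambda/3$. Hence $\Lambda_*/3\leq4\pi E$.
\end{proof}

\subsection{Two long gaps at one tip}
The bound \eqref{six} compares a side with itself. We also need to compare two adjacent sides.

\begin{lemma}\label{l:tip}
Suppose that $t-6+x<t<t+6-y$ are consecutive marks, where $t\in\Z$ and $0<x,y<1$, and that both gaps between them are ordinary. If $1/x+1/y>5$, then $1/x$ or $1/y$ lies in $[29/6,\,26/5]$.
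\end{lemma}

\begin{proof}
Translate so that $t=0$, and use the coordinate $w=-1/z$. The cusp $z=0$ lies over a tip, so its stabilizer in the deck group is generated by $h:w\mapsto w+1$. Note that $h^6\in\Gamma_0$.

In the coordinate $w$, the two sides $[-6+x,0]$ and $[0,6-y]$ are vertical lines, with feet $1/(6-x)$ and $-1/(6-y)$. Near the cusp, the strip between them is filled by the two triangles of the cap and their common spoke. The tip is a vertex of just one polygon in $X$, and the lifts of that polygon near the cusp are the $h$-translates of one vertical strip. It follows that
$$s=[-6+x,\,0]\qquad\text{and}\qquad s'=h\,[0,\,6-y]$$
are sides of the same polygon. We list four $\Gamma_0$-translates of these sides, with their ends in the coordinate $w$:
$$\begin{array}{l|l}
h^6T^6s & 6-1/x,\quad 35/6\\[2pt]
hT^{-6}h^{-1}s' & 7/6,\quad 1+1/y\\[2pt]
s' & 1-1/(6-y),\quad\infty\\[2pt]
h^6s & 6+1/(6-x),\quad\infty.
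\end{array}$$
If $1/x$ and $1/y$ are both less than $29/6$, then
$$7/6<6-1/x<1+1/y<35/6,$$
so the first two cross. If $1/x>26/5$, the first crosses the third. If $1/y>26/5$, the second crosses the fourth. Each case contradicts Lemma \ref{l:planar}.
\end{proof}

\bigskip
\section{Counting marks in a block}\label{s:count}

Define the {\bf waste} of an ordinary gap of length $\lambda$ to be $6-\lambda\geq0$. By \eqref{length}, the gaps have average length about $5$ when $M$ and $g$ are small compared with $K$. There is then about one unit of waste available per tip. In this section we show that a block, which has $12$ tips, wastes more than $13$ units. Theorem \ref{t:shapes} follows.

\subsection{Coordinates on a block}
Fix a block, and go around its base vertex, starting from the end $A_0$ of the edge $e_0$. We normalize the circle so that the first fan occupies $(0,27)$, the corner $O$ of the middle triangle occupies $(27,28)$, and the second fan occupies $(28,55)$. The reflection $\xi\mapsto55-\xi$ exchanges the fans. All our hypotheses are unchanged by reversing the orientation of $S$, so any statement proved for the first fan holds for the second.

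In the first fan, the two ends of $e_i$ are at $4i$ and $27-i$. The corners of $T_i$ at $A_{i-1}$, $A_i$ and $O$ are, respectively,
$$R_i=(4i-4,\,4i-3),\qquad L_i=(4i-1,\,4i),\qquad C_i=(27-i,\,28-i).$$
The legs of the six ears are at
$$2,\ 6,\ 10,\ 14,\ 18,\ 21,$$
and the two unit intervals next to each leg are corners of its ear. All other integers in $[0,27]$ are cusps over the base vertex, so they are not marks. The maps
\begin{equation}\label{deck}
\phi_i(z)=27-i-\frac1{z-4i},\qquad 0\leq i\leq5,
\end{equation}
are deck transformations, since $\phi_i$ takes the oriented edge $[\infty,4i]$ to $[27-i,\infty]$, and these are lifts of the same oriented edge $e_i$.

Call a set {\bf occupied} if it contains a mark. Lemma \ref{l:spokes} has three consequences.
\begin{enumerate}
\item[(S1)] {\em No corner of an ear is occupied.} Put the leg at $0$, and let $w=-1/z$. A mark with $0<|\xi|<1$ gives a lifted spoke whose $w$-ends differ by more than $1$. It would cross its image under $w\mapsto w+1$.
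\item[(S2)] {\em At most one of $R_i,L_i,C_i$ is occupied.} A spoke marked in a corner of $T_i$ runs from that corner to the opposite side. Two such segments from different corners would meet.
\item[(S3)] {\em If the leg of an ear is marked, then no spoke crosses the base of that ear.} The leg is then the spoke of the tip. Another spoke entering the ear would have to cross the leg or end at the same tip.
\end{enumerate}

The block is {\bf regular} if $(0,55)$ is covered by marks and ordinary gaps. Until \S\ref{ss:proof}, we assume that it is. Then \eqref{six} gives one more rule.
\begin{enumerate}
\item[(S4)] {\em An open interval of length $6$ in $(0,55)$ is occupied, unless both its ends are marks.}
\end{enumerate}

\subsection{Two forbidden patterns}
\begin{lemma}\label{l:patterns}
Neither of the following occurs.
\begin{enumerate}
\item[(I)] There are three consecutive marks in $R_2$, $\{10\}$ and $L_4$, while $\{21\}$ and $C_1$ are occupied.
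\item[(II)] There are three consecutive marks in $R_3$, $\{14\}$ and $L_5$, while $C_2$ is occupied.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $i=2$ in case (I) and $i=3$ in case (II). The three marks are $4i-4+x$, $4i+2$ and $4i+8-y$, with $0<x,y<1$. Apply $\phi_{i-1}$ to the first vertical spoke and $\phi_{i+2}$ to the third. We obtain the lifted spokes
$$\alpha=[\,28-i,\ 28-i-1/x\,],\qquad \beta=[\,25-i,\ 25-i+1/y\,].$$

The edge $[26-i,\,27-i]$ is a lift of the base of the $(i+1)$-st ear, whose leg is marked. By (S3), neither $\alpha$ nor $\beta$ crosses it, and its ends do not lie over tips. Thus $1/x>2$ and $1/y>2$. If both numbers were less than $3$, then $\alpha$ and $\beta$ would cross. Hence $1/x+1/y>5$.

In both cases $C_{i-1}=(28-i,\,29-i)$ is occupied, and $\beta$ cannot cross the vertical spoke there. So $1/y<4$. Lemma \ref{l:tip} now gives
$$29/6\leq1/x\leq26/5.$$

In case (I), $\alpha$ joins $26$ to a point less than $22$. It crosses $[\infty,22]$, which is a lift of the base of the sixth ear. This contradicts (S3).

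In case (II), $\alpha$ joins $25$ to a point $\rho$ with $0<|\rho-20|\leq1/5$. By \eqref{deck}, the lifted spoke $\phi_5(\alpha)$ joins $22-1/5$ to a point at distance at least $5$ from $22$. It therefore crosses the vertical spoke in $L_5=(19,20)$ or the one in $C_2=(25,26)$. This contradicts Lemma \ref{l:spokes}.
\end{proof}

\subsection{The waste of a block}
\begin{lemma}\label{l:fan}
Let $m$ be the number of marks in $(0,27)$, and let $u$ be the smallest of them.
\begin{enumerate}
\item[(a)] We have $m\geq5$. If $m=5$, then $u>4$ and $(23,27)$ is not occupied.
\item[(b)] If $(26,27)$ is occupied, then $u>4$.
\item[(c)] If $m=6$ and $(24,27)$ is occupied, then $u\geq2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (S4) and (S1), we have $u<5$, and some $C_i$ is occupied. Whenever $C_i$ is occupied, its spoke crosses the base of the $i$-th ear, so (S1)--(S3) show that $[4i-4,4i]$ has no mark. For $i=1$ this gives (b). Applying (S4) to $(4i-6,4i)$ and $(4i-4,4i+2)$, we also find that
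\begin{itemize}
\item $L_{i-1}$ is occupied, if $i\geq2$;
\item $R_{i+1}$ is occupied if $i\leq4$, and $21$ is a mark if $i=5$.
\end{itemize}

Now let $i$ be the largest index with $C_i$ occupied, and let $m'$ be the number of marks in $(0,22)$, so that $m\geq m'+1$. The first mark beyond $22$ lies in $C_i$, so the last mark before $22$ is greater than $21-i$. Together with (S1) and (S4), these facts show that the following disjoint sets are occupied:
$$\begin{array}{c|lllll}
i=5 & (0,5) & (9,15) & L_4 & \{21\} & \\
i=4 & (0,5) & (5,11) & L_3 & R_5 & (17,22)\\
i=3 & (1,7) & L_2 & R_4 & (13,19) & (19,22)\\
i=2 & L_1 & R_3 & (9,15) & (19,22) & \\
i=1 & R_2 & (5,11) & (11,17) & \{21\}. &
\end{array}$$
Thus $m'\geq4$. Suppose that $m'=4$, with marks $\xi_1<\xi_2<\xi_3<\xi_4$. Consecutive marks differ by at most $6$.

If $i=1$, then $\xi_3\geq15$ and $\xi_2\geq9$. This forces $\xi_2=10$, and then $\xi_3\in L_4$, which is pattern (I).

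If $i=2$, then $\xi_3>13$. This forces $\xi_3=14$, and then $\xi_4\in L_5$, which is pattern (II).

So $i=5$ by Lemma \ref{l:patterns}. Now $\xi_2<11$, so $\xi_2=10$, and $u=\xi_1>4$. If $m=5$, then $m'=4$ and the only other mark lies in $C_5$. This proves (a).

In (c), if $m'=4$ we have just seen that $u>4$. Otherwise $m'=5$, the only mark in $(22,27)$ lies in $C_i$, and $i\leq3$. For $i=3$, the five marks are accounted for by the table, so $R_1$ is not occupied. For $i=2$ the same conclusion follows from (S2), and for $i=1$ it follows from (b). Hence $u\geq2$.
\end{proof}

\begin{lemma}\label{l:waste}
In a regular block, the gaps with both ends in $(0,55)$ have total waste greater than $13$.
\end{lemma}

\begin{proof}
Let $m_1$, $m_0$ and $m_2$ be the numbers of marks in $(0,27)$, $(27,28)$ and $(28,55)$, and let $m$ be their sum. Write the first and last marks in $(0,55)$ as $u_1$ and $55-u_2$, so that $u_1,u_2>0$. The waste is
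$$6(m-1)-(55-u_1-u_2)=6(m-12)+11+u_1+u_2.$$
We apply Lemma \ref{l:fan} to both fans.

Suppose that $m_1=m_2=5$. Then $u_1+u_2>8$, and neither $(23,27)$ nor $(28,32)$ is occupied. So $m_0\geq1$ by (S4), and $m\geq11$. The waste exceeds $13$.

Suppose that $m_1=5$ and $m_2\geq6$; the opposite case is symmetric. Then $u_1>4$, which suffices if $m\geq12$. If $m=11$, then $m_0=0$, and (S4) applied to $(23,29)$ gives a mark in $(28,29)$. So $u_2>4$ by (b), and the waste again exceeds $13$.

Suppose that $m_1,m_2\geq6$. There is nothing to prove if $m\geq13$. If $m=12$, then $m_0=0$ and $m_1=m_2=6$. By (S4), there is a mark in $(24,27)$ or in $(28,30)$. By (c), one of $u_1,u_2$ is at least $2$, so $u_1+u_2>2$.
\end{proof}

\subsection{The global count}\label{ss:proof}
Recall that Theorem \ref{t:shapes} bounds the number $K$ of blocks in terms of $a+b$, $M$ and $g$.

\begin{proof}[Proof of Theorem \ref{t:shapes}]
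The blocks occupy disjoint intervals of length $55$ on the circles of the base vertices. Let $B$ be the number of blocks that are not regular. The interval of such a block contains an end of a non-ordinary gap, or lies inside a non-ordinary gap, or lies on an unmarked circle. Hence
$$B\leq2n_*+\Lambda_*/55.$$

There are $N-n_*$ ordinary gaps, of total length $\Lambda-\Lambda_*$, and each has nonnegative waste. By Lemma \ref{l:waste} and \eqref{length},
\begin{align*}
13(K-B)&\leq6(N-n_*)-(\Lambda-\Lambda_*)\\
&=12K-6M-12(g-1)-6n_*+\Lambda_*,
\end{align*}
with strict inequality if $B<K$. Using the bound on $B$, and then Lemma \ref{l:exceptional}, we obtain
$$K+6M+12(g-1)\leq20n_*+\frac{68}{55}\Lambda_*\leq\Bigl(40+\frac{816\pi}{55}\Bigr)E.$$
The constant in parentheses is less than $87$. If $E>0$, it follows that
$$K+6M+12(g-1)<87E.$$
If $E=0$, then $B=0$, and the same strict inequality holds. Substituting $E=a+b+M+2(g-1)$ gives
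$$K<87(a+b)+81M+162(g-1).\qedhere$$
\end{proof}

\bigskip
\end{document}
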